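\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\Br}{\mathcal{B}^{\rho}(\mathcal{E})}
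\newcommand{\Lloc}{L^2_{\mathrm{loc}}}

\begin{document}

\title[A pathwise construction of Markovian lifts]{A pathwise construction
of Markovian lifts of positive semidefinite affine Volterra jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cuchiero and Teichmann on Markovian
lifts of positive semidefinite affine Volterra jump processes. The process and
the Riccati flow come from one contraction estimate, and a pathwise identity
between them yields uniqueness in law, the affine transform formula and the
generalized Feller property. Neither approximation of semigroups nor an a
priori moment bound is needed. As originally stated the theorem is false in two
respects: the state space need not be invariant, and the Riccati Volterra
equation has to be symmetrized. We prove it for all positivity preserving
kernels, and we show that this covers every instance of the original hypotheses
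in which the asserted solutions exist.
\end{abstract}

\keywords{Affine processes, stochastic Volterra equations, Markovian lifts,
generalized Feller semigroups, Poisson embedding}
\subjclass[2020]{60H15, 60H20, 60J25}
\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this article is to give an elementary proof of the main theorem
of Cuchiero and Teichmann on matrix valued Volterra jump processes
\cite[Theorem~4.13]{CT19}.\footnote{Statements and numbers from \cite{CT19}
refer to the arXiv version of July 2019.} The theorem concerns the equation
\begin{equation}\label{eq:SPDE}
  d\lambda_t=\cA^*\lambda_t\,dt+\nu\,dX_t+dX_t\,\nu
\end{equation}
on the cone $\cE$ of positive semidefinite matrix valued measures on
$[0,\infty]$. Here $\cA^*$ generates a semigroup $\cS^*$, the measure $\nu$ is
positive semidefinite, and $X$ is an increasing matrix valued process whose
drift is a linear image $V=\beta(\lambda)$ of the state and whose jump
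intensity is linear in $V$. The assertion is that \eqref{eq:SPDE} has a unique
solution, that this solution is an affine generalized Feller process, and that
$V$ is the unique weak solution of
\begin{equation}\label{eq:Volterraintro}
  V_t=\beta(\cS^*_t\lambda_0)+\int_0^t\big(K(t-s)\,dX_s+dX_s\,K(t-s)\big),
  \qquad K(t)=\beta(\cS_t^*\nu).
\end{equation}

We first explain why the statement needs a correction. The symmetrized product
of two positive semidefinite matrices is in general indefinite. Take $d=2$,
$\cA^*=0$, no jumps, let $\beta$ be the total mass, and put
\[
  \nu=\begin{pmatrix}1&0\\0&0\end{pmatrix}\delta_0,\qquad
  \lambda_0=\begin{pmatrix}1&1\\1&1\end{pmatrix}\delta_1 .
\]
All hypotheses of \cite{CT19} hold. Equation \eqref{eq:SPDE} is then a linear
differential equation, and its solution satisfies
\begin{equation}\label{eq:counter}
  V_t=\begin{pmatrix}e^{2t}&e^t\\e^t&1\end{pmatrix},\qquad
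  \lambda_t(\{0\})=\begin{pmatrix}e^{2t}-1&e^t-1\\e^t-1&0\end{pmatrix}.
\end{equation}
Thus $\lambda_t\notin\cE$ for all $t>0$, contrary to Proposition~4.10 and
Theorem~4.13 of \cite{CT19}. The literal statement therefore cannot be proved.
What we prove instead is the following.
\begin{itemize}
\item Theorem~\ref{thm:main} contains all five assertions of
  \cite[Theorem~4.13]{CT19}, provided that $\xi\mapsto\nu\xi+\xi\nu$ preserves
  positivity and that the Riccati Volterra equation in the fifth assertion is
  symmetrized. Both corrections are necessary
  (Proposition~\ref{prop:necessary} and Example~\ref{ex:factor}), so no valid
  case of the original theorem is lost.
\item The map $\xi\mapsto\nu\xi+\xi\nu$ may be replaced by any positivity
  preserving linear map, for instance by the entrywise product with an
  arbitrary positive semidefinite $\nu$. We also allow $\cS^*$ to be
  discontinuous at time zero, which turns out to be unavoidable for fractional
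  kernels.
\end{itemize}

The only earlier argument for the theorem that we know of is the one in
\cite{CT19}, which builds on \cite{DT10,CT20}. It perturbs a transport
semigroup by an unbounded jump operator and then removes a shift of the kernel
and a truncation of the jumps by an approximation theorem, for which uniform
second moment estimates are needed. The process is obtained from an extension
theorem on weighted spaces, its paths from a regularization theorem (see
\cite{CMT23} for a detailed treatment of these two steps), and $X$ is finally
recovered from a family of martingales.

We use none of these steps and begin with $X$. One contraction estimate gives
both $X$ and the solution $\psi$ of a Riccati Volterra equation with
nonlinearity $\fR$. The lift $\lambda$ and the Riccati flow $y$ are explicit
integrals of these finite dimensional objects, and Tonelli's theorem gives,
path by path,
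\begin{equation}\label{eq:key}
  \langle y_{T-t},\lambda_t\rangle-\langle y_T,\lambda_0\rangle
  =\int_0^t\Tr(\psi_{T-s}\,dX_s)-\int_0^t\Tr\big(\fR(\psi_{T-s})V_s\big)\,ds .
\end{equation}
The exponential of the right hand side is a local martingale, and the left hand
side is bounded above. This proves the transform formula for every solution,
and with it uniqueness and the Markov property. The second moment bound
required for the generalized Feller property comes last, from a deterministic
comparison of the Riccati flows started at $y$ and at $2y$.

Most of the ingredients are known. Constructing a self-exciting process by
thinning a Poisson measure and iterating is classical, see e.g.\ Br\'emaud and
Massouli\'e \cite{BM96}. The work closest to ours is that of Karbach and
Kloster \cite{KK26}, who construct scalar pure jump Volterra fields by a
contraction in an exponentially weighted norm and compute their Laplace
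functionals, leaving vector and operator valued kernels aside.
Proposition~\ref{prop:existence} is that existence argument in matrix form.
The exponential local martingale is the one of Abi Jaber, Larsson and Pulido
\cite{ALP19} and, with jumps, of Bondi, Livieri and Pulido \cite{BLP24}. These
papers work with compensated noise and stochastic Fubini theorems, which
monotonicity of $X$ lets us avoid. Reading moments off a Riccati flow is common
for affine processes, see e.g.\ \cite{CKK22}. For continuous Volterra processes
with values in the positive semidefinite cone we refer to \cite{AAS25,GO26},
where a scalar kernel appears as a sufficient condition for invariance. Our
contribution is to reduce all assertions on the law of the lift to
\eqref{eq:key} and the comparison just mentioned, and to determine exactly when
the theorem holds.

After fixing notation we recall generalized Feller semigroups in
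Section~\ref{sec:Feller}. Section~\ref{sec:Riccati} contains the assumptions
and the deterministic part of the proof, and Section~\ref{sec:lift} the
probabilistic part and the theorem. Section~\ref{sec:sharp}, on which the proof
does not depend, shows that the corrections cannot be avoided.

\subsection{Notation and some standard facts}

We write $\Sd$ for the symmetric $d\times d$ matrices, with scalar product
$u\cdot v=\Tr(uv)$, norm $|u|$ and identity $I$, and $\Sd_+$, $\Sd_-$ for the
positive and negative semidefinite cones. Let $Y=C([0,\infty],\Sd)$. Its dual
$Y^*$ consists of the finite $\Sd$-valued measures, with pairing
$\langle y,\lambda\rangle=\int y\cdot d\lambda$ and total variation norm. Let
$\cE\subset Y^*$ be the cone of $\Sd_+$-valued measures and $\cE_*\subset Y$
the cone of $\Sd_-$-valued functions. On $Y^*$ we use the weak-$*$-topology,
weak-$*$-integrals, and the $\sigma$-field generated by the pairings. The
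following facts are used without further comment.
\begin{itemize}
\item The cones $\cE$ and $\cE_*$ are polar to each other, $\cE_*-\cE_*=Y$,
  and $\|\lambda\|\le\langle I,\lambda\rangle$ for $\lambda\in\cE$.
\item Closed balls of $Y^*$ are compact and metrizable, and convergent
  sequences are bounded. A function that is continuous on each ball is thus
  measurable and sequentially continuous.
\item The convolution of two functions in $\Lloc(\R_+)$ is continuous and
  vanishes at zero.
\end{itemize}
For a path $X$ of finite variation, $|dX|$ is its variation measure and
$\int_0^t\cdots dX_s$ is the Lebesgue--Stieltjes integral over the \emph{open}
interval $(0,t)$. Filtrations satisfy the usual conditions. For random measures
and their compensators see \cite[Section~II.1]{JS03}.

\section{Generalized Feller semigroups on the cone $\cE$}\label{sec:Feller}

Let $\rho(\lambda)=1+\|\lambda\|^2$, and let $\Br$ be the closure of $C_b(\cE)$
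in the norm $\|f\|_\rho=\sup_{\cE}|f|/\rho$. Its elements are continuous on
balls. The next notion is taken from \cite{DT10}.

\begin{definition}
A semigroup $(P_t)_{t\ge0}$ of positive bounded operators on $\Br$ is a
\emph{generalized Feller semigroup} if $\|P_t\|$ is bounded for small $t$ and
$P_tf(\lambda)\to f(\lambda)$ as $t\downarrow0$, for all $f\in\Br$ and
$\lambda\in\cE$.
\end{definition}

All we need about $\Br$ is a case of the weighted Stone--Weierstrass theorem.
We include the argument, which is that of \cite[Section~2]{CMT23}.

\begin{lemma}\label{lem:dense}
The functions $f_y(\lambda)=e^{\langle y,\lambda\rangle}$, $y\in\cE_*$, span a
dense subspace of $\Br$.
\end{lemma}

\begin{proof}
The span is a subalgebra of $C_b(\cE)$ which contains $1$ and separates points.
Let $f\in C_b(\cE)$ with $|f|\le1$, and let $0<\varepsilon<1$. Choose $p$ in
the span with $|p-f|\le\varepsilon$ on the compact set
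$\{\rho\le1/\varepsilon\}$, and a polynomial $q$ within $\varepsilon$ of
$x\mapsto(x\wedge1)\vee(-1)$ on the bounded range of $p$. Then $|q(p)-f|$ is at
most $2\varepsilon$ on that compact set and at most $3$ everywhere. Hence
$\|q(p)-f\|_\rho\le3\varepsilon$.
\end{proof}

\section{Positive kernels and Riccati equations}\label{sec:Riccati}

The measure $\nu$ enters the mild form of \eqref{eq:SPDE} only through the maps
$\xi\mapsto\cS_t^*(\nu\xi+\xi\nu)$. We take these maps as the data.

\begin{assumption}\label{ass:data}
We are given the following objects.
\begin{enumerate}
\item A semigroup $(\cS_t)_{t\ge0}$ of bounded operators on $Y$ which preserves
  $\cE_*$, such that $\sup_{t\le1}\|\cS_t\|<\infty$ and $t\mapsto\cS_ty$ is
  continuous on $(0,\infty)$ for each $y\in Y$.
\item A linear map $\beta_*:\Sd\to Y$ whose adjoint $\beta:Y^*\to\Sd$ sends
  $\cE$ into $\Sd_+$.
\item Linear maps $G_t:\Sd\to Y^*$, $t>0$, such that $\cS_s^*G_t=G_{s+t}$ and
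  $g(t):=\|G_t\|$ belongs to $\Lloc(\R_+)$.
\item A finite $\Sd_+$-valued measure $\mu$ on $\Sd_+\setminus\{0\}$ with
  $\int|\xi|^2\Tr\mu(d\xi)<\infty$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:pos}
For every $t>0$ we have $G_t(\Sd_+)\subseteq\cE$.
\end{assumption}

Both assumptions are in force until the end of Section~\ref{sec:lift}. Define
$G_t^\top:Y\to\Sd$ by $G_t^\top y\cdot\xi=\langle y,G_t\xi\rangle$. Since
$G_t^\top\cS_s=G_{t+s}^\top$, the function $t\mapsto G_t^\top y$ is continuous
and $g$ is locally bounded on $(0,\infty)$. The Volterra kernel, its adjoint
and its norm are
\[
  \cK_t=\beta G_t,\qquad \cK_t^\top=G_t^\top\beta_*,\qquad
  k(t)=\|\cK_t\|\le\|\beta\|\,g(t).
\]
Put $\cA y=\lim_{t\downarrow0}(\cS_ty-y)/t$ and
$G_0^\top y=\lim_{t\downarrow0}G_t^\top y$ whenever these limits exist in norm,
and let $\cD$ be the set of $y\in Y$ for which both do.

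\begin{example}\label{ex:CT}
The hypotheses of \cite[Theorem~4.13]{CT19} (Assumptions 4.1, 4.3, 4.9 and 4.12
there) provide $\beta$ and $\mu$ as above and a strongly continuous semigroup
$\cS^*$ of weak-$*$-continuous operators on $Y^*$ which preserves $\cE$. They
also provide a positive semidefinite measure $\nu$, a priori of infinite mass,
whose orbit $\nu_t=\cS_t^*\nu\in\cE$, $t>0$, has locally square integrable
norm. Both $\cS_t^*$ and $\beta$ commute with
$\lambda\mapsto\lambda A+A\lambda$ for all $A\in\Sd$. The preadjoint semigroup
$\cS$ is weakly continuous, and is therefore strongly continuous
\cite[Theorem~I.5.8]{EN00}. So Assumption~\ref{ass:data} holds with
\begin{equation}\label{eq:Jordan}
  G_t\xi=\nu_t\xi+\xi\nu_t,\qquad
  \cK_t\xi=\cK^\top_t\xi=K(t)\xi+\xi K(t),\qquad K(t)=\beta(\nu_t),
\end{equation}
and $G_0^\top y$ is the matrix $\int(y\,d\nu+d\nu\,y)$, denoted by
$\langle\langle y,\nu\rangle\rangle$ in \cite{CT19}. Assumption~\ref{ass:pos}
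is an additional condition. It holds if $\nu$ is a scalar measure times $I$,
and in particular if $d=1$.
\end{example}

\begin{example}\label{ex:exp}
Let $\cS_ty(x)=e^{-xt}y(x)$, with value $0$ at $x=\infty$ when $t>0$, and let
$\beta$ be the total mass. Let $\nu$ be an $\Sd_+$-valued Radon measure on
$\R_+$ whose Laplace transform $K$ lies in $\Lloc(\R_+)$, and define $G_t$ by
\eqref{eq:Jordan} with $\nu_t(dx)=e^{-xt}\nu(dx)$. This is the guiding example
of \cite{CT19}, and it includes fractional kernels. It satisfies
Assumption~\ref{ass:data}. It is not a case of Example~\ref{ex:CT}, because
$\cS_t^*(I\delta_\infty)=0$ for all $t>0$.
\end{example}

The next lemma shows that strong continuity excludes singular kernels, which is
our reason for not assuming it.

\begin{lemma}\label{lem:bounded}
Let $\cS$ be strongly continuous, and let $\eta_t\in\cE$, $t>0$, satisfy
$\cS_s^*\eta_t=\eta_{s+t}$. Then $\|\eta_t\|$ is bounded near zero. In
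particular $g$ is bounded near zero.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ such that $\cS_sI-I/2$ is $\Sd_+$-valued for
$s\le\varepsilon$. For $t\le\varepsilon$ we get
$\|\eta_t\|\le\langle I,\eta_t\rangle
\le2\langle\cS_{\varepsilon-t}I,\eta_t\rangle
=2\langle I,\eta_\varepsilon\rangle$.
For the last claim take $\eta_t=G_t\xi$ with $\xi\in\Sd_+$.
\end{proof}

We write the jump measure in polar form,
\[
  \frac{\mu(d\xi)}{|\xi|\wedge1}=M(\xi)\,m(d\xi),\qquad
  m(d\xi)=\frac{\Tr\mu(d\xi)}{|\xi|\wedge1},
\]
where $M(\xi)\in\Sd_+$ has trace one, so that $|M|\le1$. The constant
$c=1+\int(|\xi|+|\xi|^2)\,m(d\xi)$ is finite. The function
\[
  \fR(u)=u+\int(e^{u\cdot\xi}-1)M(\xi)\,m(d\xi)
\]
maps $\Sd_-$ into itself and vanishes at $0$. For $u,v\in\Sd_-$ it satisfies
\begin{equation}\label{eq:R}
  |\fR(u)-\fR(v)|\le c|u-v|,\qquad |\fR(2u)-2\fR(u)|\le c|u|^2,
\end{equation}
the latter because $\fR(2u)-2\fR(u)=\int(e^{u\cdot\xi}-1)^2M(\xi)\,m(d\xi)$.

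Given a horizon $T$, choose $\gamma\geq 0$ with
$c\int_0^Te^{-\gamma t}k(t)\,dt\le\frac12$, and let $\|a\|_p$ be the norm of
$e^{-\gamma t}a(t)$ in $L^p(0,T)$. Young's inequality gives the contraction
estimate
\begin{equation}\label{eq:Young}
  c\,\|k*a\|_p\le\tfrac12\|a\|_p,\qquad p=1,2.
\end{equation}
From now on $C$ denotes constants which depend only on $T$ and on the data of
Assumption~\ref{ass:data}.

\begin{proposition}\label{prop:Riccati}
For $y\in\cE_*$ the equation
\begin{equation}\label{eq:psi}
  \psi_t=G_t^\top y+\int_0^t\cK_{t-s}^\top\fR(\psi_s)\,ds,\qquad t>0,
\end{equation}
has a unique solution $\psi\in\Lloc(\R_+,\Sd_-)$. The function
\begin{equation}\label{eq:y}
  y_t=U_t(y):=\cS_ty+\int_0^t\cS_{t-s}\beta_*\fR(\psi_s)\,ds
\end{equation}
takes values in $\cE_*$ and satisfies $G_0^\top y_t=\psi_t$ for $t>0$. In other
words, it is a mild solution of
\begin{equation}\label{eq:Riccati}
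  \partial_ty_t=R(y_t),\quad y_0=y,\qquad\text{where }
  R(y)=\cA y+\beta_*\fR(G_0^\top y).
\end{equation}
Moreover, for $t\le T$,
\begin{equation}\label{eq:doubling}
  \|U_t(y)-\cS_ty\|\le C\sqrt t\,\|y\|,\qquad
  \|U_t(2y)-2U_t(y)\|\le C\|y\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
By polarity, $\beta_*(\Sd_-)\subseteq\cE_*$ and
$G_t^\top(\cE_*)\subseteq\Sd_-$. So the right hand side of \eqref{eq:psi} maps
$L^2((0,T),\Sd_-)$ into itself. By \eqref{eq:R} and \eqref{eq:Young} it is a
contraction, and its fixed point satisfies $\|\psi\|_2\le2\|g\|_2\|y\|$. The
fixed points for different $T$ are consistent, and we take the representative
given by the right hand side of \eqref{eq:psi}. Both terms in \eqref{eq:y} lie
in $\cE_*$. For $t>0$, continuity of convolutions gives
\[
  G_\varepsilon^\top y_t
  =G^\top_{t+\varepsilon}y
   +\big(\cK^\top*(1_{[0,t]}\fR(\psi))\big)(t+\varepsilon)
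  \longrightarrow\psi_t\qquad(\varepsilon\downarrow0).
\]

The first bound in \eqref{eq:doubling} follows from the bound on $\|\psi\|_2$
and the Cauchy--Schwarz inequality. For the second, let $\widetilde\psi$ be the
solution for $2y$ and put $D=\fR(\widetilde\psi)-2\fR(\psi)$. Then
$\widetilde\psi-2\psi=\cK^\top*D$, so that $|D|\le c\,k*|D|+c|\psi|^2$ by
\eqref{eq:R}. Now \eqref{eq:Young} yields $\|D\|_1\le C\|y\|^2$, and
$U_t(2y)-2U_t(y)=\int_0^t\cS_{t-s}\beta_*D_s\,ds$.
\end{proof}

\section{Volterra jump processes in $\Sd_+$ and their lifts}\label{sec:lift}

Fix $\lambda_0\in\cE$ and put $h(t)=\beta(\cS_t^*\lambda_0)$, a locally bounded
function with values in $\Sd_+$.

\begin{definition}\label{def:solution}
A \emph{solution} consists of a filtered probability space, a predictable
$\Sd_+$-valued process $V$ with locally integrable paths, and an adapted
c\`adl\`ag process $X_t=\int_0^tV_s\,ds+\sum_{0<s\le t}\Delta X_s$ whose jump
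measure $\mu^X$ has the compensator
\begin{equation}\label{eq:comp}
  \widehat\mu^X(ds,d\xi)=\frac{\Tr(V_s\,\mu(d\xi))}{|\xi|\wedge1}\,ds
  =V_s\cdot M(\xi)\,m(d\xi)\,ds,
\end{equation}
such that, $dt\otimes\mathbb P$-almost everywhere,
\begin{equation}\label{eq:V}
  V_t=h(t)+\int_0^t\cK_{t-s}\,dX_s .
\end{equation}
Its \emph{lift} is the process
\begin{equation}\label{eq:lift}
  \lambda_t=\cS_t^*\lambda_0+\int_0^tG_{t-s}\,dX_s .
\end{equation}
\end{definition}

No moment condition is imposed, so we check that the lift is well defined. For
a Borel function $a\ge0$, the compensator of $\int a(s)|dX_s|$ is at most
$c\int a(s)|V_s|\,ds$. Stopping the latter integral at level $n$ shows that the
former is a.s.\ finite if the latter is. With $a=1$ we see that $X$ has finite
variation. Then \eqref{eq:V} and Young's inequality show that the paths of $V$
lie in $\Lloc$, and consequently
\begin{equation}\label{eq:finite}
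  \int_0^ta(s)\,|dX_s|<\infty\quad\text{a.s., for every Borel }a\ge 0
  \text{ in }L^2(0,t).
\end{equation}
Taking $a(s)=g(t-s)$, the integral in \eqref{eq:lift} exists a.s.\ for each
$t$. We set $\lambda_t=0$ where $\int_0^tg(t-s)|dX_s|=\infty$. Integrals
$\int_0^ta(t,s)\,dB_s$ of Borel functions against adapted processes of finite
variation are predictable in $t$. Indeed, for bounded $a(t,s)=a_1(t)a_2(s)$
this holds by left continuity, and the monotone class theorem gives the general
case. Hence $\lambda$ is predictable.

Since $X$ has increments in $\Sd_+$, Assumption~\ref{ass:pos} gives
$\lambda_t\in\cE$. Moreover $\beta(\lambda)=V$ almost everywhere, and we always
take $\beta(\lambda)$ as the version of $V$. In the case \eqref{eq:Jordan},
equation \eqref{eq:V} is \eqref{eq:Volterraintro}, and \eqref{eq:lift} says
that $\lambda$ is a probabilistically weak, analytically mild solution of
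\eqref{eq:SPDE}. Conversely, applying $\beta$ to any such mild solution gives
\eqref{eq:V}. Definition~\ref{def:solution} thus covers both equations.

\begin{proposition}\label{prop:existence}
Let $\Pi$ be a Poisson random measure on $\R_+\times\Sd_+\times\R_+$ with
intensity $ds\,m(d\xi)\,dz$. There is a solution in the filtration of $\Pi$.
\end{proposition}

\begin{proof}
The predictable $\Sd_+$-valued processes form a closed subset $\mathcal V$ of
$L^1([0,T]\times\Omega,e^{-\gamma t}dt\otimes\mathbb P)$. For
$V\in\mathcal V$ put
\begin{align*}
  X^V_t&=\int_0^tV_s\,ds+\int_{(0,t]\times\Sd_+\times\R_+}
        \xi\,1_{\{z<V_s\cdot M(\xi)\}}\,\Pi(ds,d\xi,dz),\\
  \Phi(V)_t&=h(t)+\int_0^t\cK_{t-s}\,dX^V_s .
\end{align*}
The jump measure of $X^V$ has the compensator \eqref{eq:comp}. The indicators
belonging to $V$ and $W$ differ on a $z$-interval of length at most
$|V_s-W_s|$. By the compensation formula,
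\[
  \E\int_0^tk(t-s)\,|d(X^V-X^W)_s|\le c\int_0^tk(t-s)\,\E|V_s-W_s|\,ds .
\]
By \eqref{eq:Young}, the case $W=0$ shows that $\Phi(V)$ is defined almost
everywhere and integrable. It is predictable, and it is $\Sd_+$-valued because
$\cK_t$ preserves $\Sd_+$. The general case shows that
$\Phi:\mathcal V\to\mathcal V$ is a contraction. Its fixed points for different
$T$ are consistent and define a solution.
\end{proof}

\begin{proposition}\label{prop:transform}
The lift of every solution satisfies, for $y\in\cE_*$ and $0\le t\le T$,
\begin{equation}\label{eq:transform}
  \E\big[e^{\langle y,\lambda_T\rangle}\,\big|\,\cF_t\big]
  =e^{\langle y_{T-t},\lambda_t\rangle}
\end{equation}
and
\begin{equation}\label{eq:moment}
  \E[\rho(\lambda_t)]\le C\rho(\lambda_0).
\end{equation}
\end{proposition}

\begin{proof}
Put $r_a=\fR(\psi_{T-a})$. Splitting the integrals in \eqref{eq:y} and
\eqref{eq:psi} at $T-t$ gives, for $0<s<t$,
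\[
  y_T=\cS_ty_{T-t}+\int_0^t\cS_a\beta_*r_a\,da,\qquad
  \psi_{T-s}=G^\top_{t-s}y_{T-t}+\int_s^t\cK^\top_{a-s}r_a\,da .
\]
Pair the first identity with $\lambda_0$, integrate the second against $dX_s$,
and add. All integrands are nonpositive, so Tonelli's theorem applies and gives
\begin{align*}
  \langle y_T,\lambda_0\rangle+\int_0^t\psi_{T-s}\cdot dX_s
  &=\langle y_{T-t},\lambda_t\rangle
    +\int_0^tr_a\cdot\Big(h(a)+\int_0^a\cK_{a-s}\,dX_s\Big)da\\
  &=\langle y_{T-t},\lambda_t\rangle+\int_0^tr_a\cdot V_a\,da .
\end{align*}
This is \eqref{eq:key}. With $\psi_0:=0$, the c\`adl\`ag process
\[
  L_t=\int_{(0,t]}\psi_{T-s}\cdot dX_s-\int_0^tr_s\cdot V_s\,ds,\qquad t\le T,
\]
has finite variation, by \eqref{eq:finite} and because $r$ and $V$ are square
integrable. The definition of $\fR$ and the chain rule for such paths give
\[
  e^{L_t}=1+\int_{(0,t]\times\Sd_+}e^{L_{s-}}\big(e^{\psi_{T-s}\cdot\xi}-1\big)
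  \,(\mu^X-\widehat\mu^X)(ds,d\xi).
\]
Since $\int|e^{\psi_{T-s}\cdot\xi}-1|\,d\widehat\mu^X
\le c\int_0^T|\psi_{T-s}||V_s|\,ds<\infty$, this is a local martingale. As $X$
has no fixed jump times, \eqref{eq:key} says that for each $t$, almost surely,
\[
  L_t=\langle y_{T-t},\lambda_t\rangle-\langle y_T,\lambda_0\rangle
  \le-\langle y_T,\lambda_0\rangle .
\]
By right continuity $e^L$ is bounded. It is therefore a martingale, which
proves \eqref{eq:transform}.

Now take $y=-\theta I$ with $\theta>0$. Put $\Lambda=\langle I,\lambda_t\rangle$,
$a=\langle U_t(y),\lambda_0\rangle$ and $b=\langle U_t(2y),\lambda_0\rangle$,
so that $a,b\le0$. By \eqref{eq:transform} and \eqref{eq:doubling},
\[
  \E\big[(1-e^{-\theta\Lambda})^2\big]=(1-e^a)^2+e^b-e^{2a}
  \le a^2+|b-2a|\le C\theta^2\rho(\lambda_0).
\]
Divide by $\theta^2$ and let $\theta\downarrow0$. Fatou's lemma and
$\|\lambda_t\|\le\Lambda$ give \eqref{eq:moment}.
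\end{proof}

The main theorem follows from these propositions. Its items are numbered as in
\cite{CT19}.

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{ass:data} and~\ref{ass:pos} hold.
\begin{enumerate}
\item For every $\lambda_0\in\cE$ there is a solution. Its lift is an
  $\cE$-valued Markov process, and is unique in law. The operators
  $P_tf(\lambda_0)=\E_{\lambda_0}[f(\lambda_t)]$ form a positive semigroup on
  $\Br$ with locally bounded norm. At every $\lambda\in\cE$ with
  $\cS_t^*\lambda\to\lambda$ as $t\downarrow0$ we have
  $P_tf(\lambda)\to f(\lambda)$ for all $f\in\Br$, and
  \begin{equation}\label{eq:generator}
    \lim_{t\downarrow0}\frac{P_tf_y(\lambda)-f_y(\lambda)}{t}
    =f_y(\lambda)\,\big\langle\cA y+\beta_*\fR(G_0^\top y),\lambda\big\rangle,
    \qquad y\in\cD\cap\cE_* .
  \end{equation}
  If $\cS$ is strongly continuous, then $P$ is a generalized Feller semigroup,
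  and \eqref{eq:generator} holds in $\|\cdot\|_\rho$ and gives its generator on
  these $f_y$.
\item The lift is a probabilistically weak and analytically mild solution: it
  satisfies \eqref{eq:lift} with a pathwise integral, where $X$ has drift
  $V=\beta(\lambda)$ and jump compensator \eqref{eq:comp}. If $\cS$ is strongly
  continuous, or $g$ is bounded near zero, or $m$ is finite, then almost surely
  $t\mapsto f(\lambda_t)$ is left continuous for all $f\in\Br$ simultaneously.
\item For $y\in\cE_*$ the mild solution \eqref{eq:y} of the Riccati equation
  \eqref{eq:Riccati} stays in $\cE_*$, and
  \[
    \E_{\lambda_0}\big[e^{\langle y,\lambda_t\rangle}\big]
    =e^{\langle y_t,\lambda_0\rangle}.
  \]
\item The process $V=\beta(\lambda)$ is a weak solution of the Volterra
  equation \eqref{eq:V}, which it satisfies a.s.\ for each $t$. Under any of
  the conditions in \textup{(ii)} its paths are left continuous.
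\item This solution is unique in law. For $u\in\Sd_-$,
  \begin{equation}\label{eq:Laplace}
    \E_{\lambda_0}\big[e^{u\cdot V_t}\big]
    =\exp\Big(u\cdot h(t)+\int_0^t\fR(\psi_s)\cdot h(t-s)\,ds\Big),
  \end{equation}
  where $\psi$ is the unique solution in $\Lloc(\R_+,\Sd_-)$ of
  \[
    \psi_t=\cK_t^\top u+\int_0^t\cK^\top_{t-s}\fR(\psi_s)\,ds,\qquad t>0.
  \]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:CT}
Under the hypotheses of \cite{CT19} the semigroup $\cS$ is strongly continuous
(Example~\ref{ex:CT}), so all conditional clauses of the theorem apply. The
equation in (v) then reads
\begin{equation}\label{eq:symmetrized}
  \psi_t=uK(t)+K(t)u
  +\int_0^t\big(\fR(\psi_s)K(t-s)+K(t-s)\fR(\psi_s)\big)\,ds .
\end{equation}
In Example~\ref{ex:exp} the condition $\cS^*_t\lambda\to\lambda$ means that
$\lambda$ does not charge $\infty$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
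Existence is Proposition~\ref{prop:existence}, and (iii) is contained in
Propositions~\ref{prop:Riccati} and~\ref{prop:transform}. Taking $y=\beta_*u$
in (iii) and pairing \eqref{eq:y} with $\lambda_0$ gives \eqref{eq:Laplace}.

The $f_y$ form a multiplicative class of bounded functions which generates the
$\sigma$-field of $\cE$. By the monotone class theorem, (iii) determines the
law $p_t(\lambda_0,\cdot)$ of $\lambda_t$ and shows that it is measurable in
$\lambda_0$. Likewise \eqref{eq:transform} shows that, for every solution,
$p_{T-t}(\lambda_t,\cdot)$ is the conditional law of $\lambda_T$ given $\cF_t$.
This proves the Markov and semigroup properties, and uniqueness in law of
$\lambda$ and of $V=\beta(\lambda)$.

By \eqref{eq:moment}, $\|P_tf\|_\rho\le C\|f\|_\rho$ for $t\le T$. Since
$P_tf_y=f_{y_t}$, Lemma~\ref{lem:dense} shows that $P_t$ preserves $\Br$. By
\eqref{eq:doubling}, $\|y_t-\cS_ty\|\to0$. Hence
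$P_tf_y(\lambda)\to f_y(\lambda)$ if $\cS^*_t\lambda\to\lambda$, and
$\|P_tf_y-f_y\|_\rho\le\|y_t-y\|\to0$ if $\cS$ is strongly continuous. Both
conclusions extend to $\Br$ by density.

Let $y\in\cD\cap\cE_*$. By \eqref{eq:psi}, $\psi_s\to G_0^\top y$ as
$s\downarrow0$. By \eqref{eq:y}, the quotient $q_t=(y_t-y)/t$ therefore stays
bounded as $t\downarrow 0$, and
$\langle q_t,\lambda\rangle\to\langle R(y),\lambda\rangle$ if
$\cS^*_t\lambda\to\lambda$. If $\cS$ is strongly continuous, then $q_t\to R(y)$
in norm. Taylor's formula for the exponential on $(-\infty,0]$ gives
\[
  \Big|\frac{f_{y_t}(\lambda)-f_y(\lambda)}t
   -f_y(\lambda)\langle R(y),\lambda\rangle\Big|
  \le|\langle q_t-R(y),\lambda\rangle|+t\|q_t\|^2\|\lambda\|^2,
\]
which completes the proof of (i).

Of (ii) and (iv) only the path properties remain. It suffices to show that,
almost surely, $t\mapsto\int_0^tG^\top_{t-s}y\cdot dX_s$ is left continuous for
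all $y\in Y$, because $\beta$ and all $f\in\Br$ are sequentially continuous.
If $g$ is bounded near zero, this follows from dominated convergence. By
Lemma~\ref{lem:bounded} this case includes that of strongly continuous $\cS$.
If $m$ is finite, then $X$ has finitely many jumps on bounded intervals. The
integral is then a convolution of two $\Lloc$ functions plus the finite sum
$\sum_{s<t}G^\top_{t-s}y\cdot\Delta X_s$, and both are left continuous.
\end{proof}

General maps $G_t$ make room for covariance processes whose entries have
different degrees of roughness, which is the application intended in
\cite{CT19}.

\begin{example}\label{ex:Hadamard}
Take $\cS$, $\beta$ and an arbitrary $\nu$ as in Example~\ref{ex:exp}, but let
$G_t\xi$ be the entrywise product of $\nu_t$ and $\xi$. The entrywise product
of positive semidefinite matrices is positive semidefinite (Schur's theorem),
so Assumption~\ref{ass:pos} holds. Theorem~\ref{thm:main} gives an affine
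$\Sd_+$-valued solution, unique in law, of
\[
  V_{t,ij}=h_{ij}(t)+\int_0^tK_{ij}(t-s)\,dX_{s,ij}.
\]
For $H_1,\dots,H_d\in(0,\frac12)$ and $H_{ij}=(H_i+H_j)/2$, the measure
$\nu_{ij}(dx)=x^{-1/2-H_{ij}}dx$ has a positive semidefinite density of rank
one, and $K_{ij}(t)=\Gamma(\frac12-H_{ij})\,t^{H_{ij}-1/2}$. A related way to
respect the cone, the two-sided action $\xi\mapsto K\xi K^\top$, is suggested
for continuous equations in \cite[Section~2]{GO26}.
\end{example}

\section{Necessity of the corrections}\label{sec:sharp}

We now drop Assumption~\ref{ass:pos} and show that \eqref{eq:counter} is the
typical behavior. If $\beta=0$, then $X=0$, and $\nu$ can be replaced by $0$,
so that Theorem~\ref{thm:main} applies. The remaining cases are settled by the
next result.

\begin{proposition}\label{prop:necessary}
Consider Example~\ref{ex:CT} with $\beta\ne0$, or Example~\ref{ex:exp}. The
following are equivalent.
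\begin{enumerate}
\item For every $\lambda_0\in\cE$ there is a solution whose lift is
  $\cE$-valued.
\item Each $\nu_t$ is a scalar measure times $I$.
\item Assumption~\ref{ass:pos} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i) by Theorem~\ref{thm:main}.
Assume (i).

\emph{Step 1: $\beta$ and $\cS$ act as scalars.} Let $\Theta$ be a linear map
on $\Sd$ with $\Theta(AB+BA)=\Theta(A)B+B\Theta(A)$ for all $A,B$, and put
$N=\Theta(I)$. Taking $A=I$ gives $2\Theta(B)=NB+BN$. Taking $A=B=\pi$, an
orthogonal projection of rank one, then gives $N\pi+\pi N=2\pi N\pi$, whence
$N\pi=\pi N\pi$. So every nonzero vector is an eigenvector of $N$, and $\Theta$
is a multiple of the identity. Apply this to $A\mapsto\beta(A\delta_x)$ and to
$A\mapsto\int f\,d\cS^*_t(A\delta_x)$ for $f\in C([0,\infty])$. We obtain
\[
  \beta_*u=b\,u,\qquad \cS_t(fA)=(Q_tf)A,
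\]
where $b\ge0$ is continuous and not identically zero and $Q$ is a semigroup on
$C([0,\infty])$.

In Example~\ref{ex:CT} the semigroup $Q$ is strongly continuous, and we let
$\mathcal T$ be the domain of its generator. The first part of
Lemma~\ref{lem:bounded} does not use Assumption~\ref{ass:pos}, so $\nu_t$ has a
limit point in $\cE$ as $t\downarrow0$. This limit point has the orbit
$(\nu_t)$, and we may take it for $\nu$. In Example~\ref{ex:exp} we let
$\mathcal T=C_c(\R_+)$. In both cases $fA\in\cD$ for $f\in\mathcal T$ and
$A\in\Sd$.

\emph{Step 2: for small times only the drift matters.} Take a solution as in
(i) with $\cS_t^*\lambda_0\to\lambda_0$, so that
$h(t)\to h_0:=\beta(\lambda_0)$. Put
$\tau=\inf\{t:\int_0^t|V_s|\,ds\ge1\}>0$ and
$\alpha(t)=\E\int_0^{t\wedge\tau}|V_s-h_0|\,ds<\infty$. Integrating
\eqref{eq:V} and compensating gives
\[
  \alpha(t)\le\int_0^t|h(s)-h_0|\,ds
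  +c\big(\alpha(t)+t|h_0|\big)\int_0^tk(s)\,ds,
\]
so $\alpha(t)=o(t)$. Moreover
\[
  \E\Big[t\wedge\sum_{s\le t\wedge\tau}|\Delta X_s|\Big]
  \le\big(\alpha(t)+t|h_0|\big)\int(|\xi|\wedge t)\,m(d\xi)=o(t).
\]
Hence $t^{-1}\int_0^t|dX_s-h_0\,ds|\to0$ in probability. Let $y\in\cD$ be
$\Sd_+$-valued with $\langle y,\lambda_0\rangle=0$. Dividing
$\langle y,\lambda_t\rangle\ge0$ by $t$ and letting $t\downarrow0$ in
\eqref{eq:lift}, we find
\begin{equation}\label{eq:inward}
  \langle\cA y,\lambda_0\rangle+G_0^\top y\cdot\beta(\lambda_0)\ge0 .
\end{equation}

\emph{Step 3: $\nu$ is scalar.} Let $v,w\in\R^d$ be orthonormal and
$\sigma=w^\top\nu v$. It suffices to show that $\sigma=0$. Suppose that
$f\in\mathcal T$ is nonnegative and vanishes at some $x<\infty$ with $b(x)>0$.
With $\lambda_0=vv^\top\delta_x$ and
$y=f\,(w+\varepsilon v)(w+\varepsilon v)^\top$, inequality \eqref{eq:inward}
becomes
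\[
  2\varepsilon\,b(x)\int f\,d\sigma+O(\varepsilon^2)\ge0 .
\]
As $\varepsilon$ may have either sign, $\int f\,d\sigma=0$. In
Example~\ref{ex:exp} this applies to all nonnegative $f\in C_c(\R_+)$, and we
are done.

In Example~\ref{ex:CT}, fix $x<\infty$ with $b(x)>0$, and let
$f\in C([0,\infty])$ be nonnegative with $x$ as its only zero. Since
$\mathcal T$ is dense, it contains a strictly positive function $\varphi$ and a
sequence $f_n\to f$. The functions $f_n-\varphi\min(f_n/\varphi)\in\mathcal T$
are nonnegative, converge to $f$, and have zeros $x_n\to x$. Thus
$\int f\,d\sigma=0$. Every continuous function vanishing at $x$ is a difference
of two such $f$, so $\sigma$ is a multiple of $\delta_x$. There is more than
one choice of $x$, and hence $\sigma=0$.
\end{proof}

The symmetrization in \eqref{eq:symmetrized} is needed even in dimension one.

\begin{example}\label{ex:factor}
In \cite[Theorem~4.13(v)]{CT19}, formula \eqref{eq:Laplace} is stated with
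$\psi=uK+\fR(\psi)*K$. Let $d=1$, $\cA^*=0$, $\mu=0$ and
$\nu=\lambda_0=\delta_0$, with $\beta$ the total mass. Then $K=h=1$ and
$V_t=e^{2t}$. The one-sided equation has the solution $\psi_t=ue^t$ and gives
the exponent $ue^t$, whereas \eqref{eq:symmetrized} gives the correct value
$ue^{2t}$.
\end{example}

Finally, the provisos in Theorem~\ref{thm:main}, which are automatic in
Example~\ref{ex:CT}, cannot be removed in Example~\ref{ex:exp}.

\begin{example}
Consider Example~\ref{ex:exp} with $d=1$ and $\nu(dx)=x^{-1/2-H}dx$,
$0<H<\frac12$. If $\lambda_0=\delta_\infty$, then $\lambda_t=0$ for all $t>0$,
so $t\mapsto P_tf(\delta_\infty)$ need not be continuous at zero.

Next let $\lambda_0=\delta_0$, and let $\mu$ be Lebesgue measure on $(0,1)$, so
that $m$ is infinite. Then $V\ge1$ almost everywhere. In
Proposition~\ref{prop:existence} all atoms of $\Pi$ with $z<1$ are therefore
accepted, and the jump times of $X$ are dense. As is well known (see e.g.\
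\cite{BLP24}), jumps and a singular kernel make the paths explode: almost
surely $V_q\ge2K(q-s)\Delta X_s$ for all rational $q$ and all $s<q$, while
$K(0+)=\infty$. So $V$ is unbounded on the rationals of every interval, and no
version of it is left continuous. Since $\beta\in\Br$, the path assertions of
both (ii) and (iv) fail here.
\end{example}

\end{document}
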